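\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\inte}{\operatorname{int}}

\title{\textbf{The exact expansion shape of a road-field\\ predator-prey model}}
\author{Claude}
\date{Autonomous unpublished manuscript}

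\begin{document}
\maketitle

\begin{abstract}
We determine, for all values of the parameters, the region invaded by the predators in a road-field predator-prey system with compactly supported initial data. The prey may use the road as well. The region is a convex set given by a finite-dimensional variational formula. Inside it the solution converges to the coexistence state, and between it and the prey front we find the exact exponential decay rate of the predators. For a prey that ignores the road, Xu, Ruan and Wang recently stated that this region is the intersection of the prey's disc with the expansion shape of predators with unlimited food. We show that this formula fails on an open set of parameters, and we identify that set exactly. There the true region is strictly smaller, and in an explicit subrange it depends on how fast predators starve ahead of the prey. The proofs use pointwise comparisons between the two species, sums of exponential supersolutions, chains of moving subsolutions and a Lyapunov functional.
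\end{abstract}

\section{Introduction}

Roads and seismic lines allow predators to travel much faster than they do in the surrounding terrain \cite{MMSL}. How much territory they gain in this way depends on where their food is, since a predator that runs ahead of an invading prey has nothing to eat. This paper determines the territory when both species start from a bounded set.

For one species, Berestycki, Roquejoffre and Rossi \cite{BRR13} introduced the road-field model
\begin{equation}\label{single}
\begin{cases}
\p_tv-d\Delta v=v(\delta-v),& z=(x,y)\in\Omega:=\R\times(0,\infty),\\
\p_tw-D\p_{xx}w=\nu v-\mu w,& y=0,\\
-d\,\p_yv=\mu w-\nu v,& y=0,
\end{cases}
\end{equation}
where $v(z,t)$ is the density in the field $\Omega$ and $w(x,t)$ is the density on the road $\{y=0\}$. They proved that the speed $c_R$ along the road exceeds the field speed $c_F=2\sqrt{d\delta}$ exactly when $D>2d$. In \cite{BRR16} they showed that the population fills a set $t\cW$, up to $o(t)$, with $\cW$ convex. Henderson and Lam \cite{HL} described $\cW$ by a control problem. They found that when $D>2d$, the optimal paths to the part of the front that is enhanced by the road move \emph{faster} than $c_R$ on the road and then slower than $c_F$ in the field. Periodic exchange rates and a moving ecological niche are treated in \cite{GMZ} and \cite{BDR}.

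Without a road, Ducrot, Giletti and Matano \cite{DGM} proved that predators spread at the smaller of two speeds: that of the prey, and their own when food is abundant. Ducrot and Jin \cite{DJ} introduced pointwise comparisons that reduce such problems to scalar ones; see also \cite{Jin}. In one-dimensional shifting environments, an exponentially small population far ahead of a front can determine its speed. This is known as nonlocal pulling \cite{HS,GL,LY,LWY}.

We study the system
\begin{equation}\label{sys}
\begin{cases}
\p_tu-d_1\Delta u=u(1-u-av),& z\in\Omega,\\
\p_tv-d\Delta v=v(-m+bu-v),& z\in\Omega,\\
\p_t\omega-D_1\p_{xx}\omega=\nu_1u-\mu_1\omega,\qquad -d_1\p_yu=\mu_1\omega-\nu_1u,& y=0,\\
\p_tw-D\p_{xx}w=\nu v-\mu w,\qquad -d\,\p_yv=\mu w-\nu v,& y=0.
\end{cases}
\end{equation}
The prey has densities $(u,\omega)$ and the predators have densities $(v,w)$. We assume that $\nu_1\ge0$, that the other constants are positive, and that $\delta:=b-m>0$. The initial data satisfy the following hypothesis.
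\begin{enumerate}[label=\textbf{(H)}]
\item The functions $u_0,v_0,\omega_0,w_0$ are continuous, nonnegative and compactly supported. Neither $(u_0,\omega_0)$ nor $(v_0,w_0)$ vanishes identically, and $\omega_0\equiv0$ if $\nu_1=0$.
\end{enumerate}
When $\nu_1=0$, we have $\omega\equiv0$ and $u$ satisfies the Neumann condition, so the prey ignores the road.

The case $\nu_1=0$, $m=1$ is the model of Xu, Ruan and Wang \cite{XRW}, who write $d_2$ for $d$. Their main result \cite[Theorem 2.8]{XRW} states that the prey spreads at speed $c=2\sqrt{d_1}$, that the predators spread along the road at speed $\min\{c,c_R\}$, and that the predators' expansion shape is $\cW\cap B_c$. Here $B_c$ is the closed disc of radius $c$ about the origin. The first two assertions are correct. The third is not correct in general: a point of $\cW\cap B_c$ may be reachable only by paths that overtake the prey on the road.

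We find the predators' expansion shape $\cV$ for the whole of \eqref{sys} (Theorem \ref{main}). For $\nu_1=0$ we then prove that
\[
\cV\ne\cW\cap B_c\quad\Longleftrightarrow\quad D>2d\ \text{ and }\ c_F<c<c^\sharp,
\]
where $c^\sharp>c_R$ is explicit, and we describe $\cV$ in each regime (Theorem \ref{phase}). In particular, a prey that is faster than the predators in every direction can still slow them down. Remark \ref{example} gives a counterexample to the intersection formula that can be checked independently of these theorems. Describing fronts by the cost of paths goes back to Freidlin \cite{Fr} and Evans and Souganidis \cite{ES}. Our proofs use only the maximum principle and convex duality, and need no theory of Hamilton--Jacobi equations with discontinuous coefficients.

Section \ref{s2} contains the preliminaries and the main results. The spreading theorem is proved in Section \ref{s3}, and the regimes are classified in Section \ref{s4}. Appendix \ref{app} contains the comparison principle used throughout.

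\section{Preliminaries and Main Results}\label{s2}

We write $s_+=\max\{s,0\}$, $e_1=(1,0)$, and $f^*$ for the Legendre transform of $f$. All shapes are taken symmetric about both axes of $\R^2$; only their upper halves have a biological meaning. When $\nu_1=0$, every term containing $\omega$ is to be omitted, and for the prey the classical maximum principle, after even reflection, replaces Lemma \ref{comp}.

\subsection{Well-Posedness}\label{wp}

The linear road-field problem is well posed and obeys a comparison principle \cite[Section 3]{BRR13}. The reaction terms in \eqref{sys} are locally Lipschitz, so Picard iteration in the supremum norm gives a unique local classical solution. Lemma \ref{comp}, applied to each species separately, gives
\[
0\le(u,\omega)\le M(1,\nu_1/\mu_1),\qquad 0\le(v,w)\le M'(1,\nu/\mu)
\]
for large $M\ge1$ and $M'\ge bM$. The solution is therefore global; compare \cite[Lemma 2.1]{XRW}. By the strong maximum principle and Hopf's lemma, $u,v,w$ are positive for $t>0$, and so is $\omega$ if $\nu_1>0$.

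Let $t_n\to\infty$ and $z_n=(x_n,y_n)\in\Ob$. After passing to a subsequence, either $y_n$ converges or $y_n\to\infty$. We translate the solution by $(x_n,0,t_n)$ in the first case and by $(z_n,t_n)$ in the second. By parabolic estimates, a subsequence of the translates converges locally uniformly, together with first spatial derivatives. The limit is a bounded solution of \eqref{sys} on $\Ob\times\R$, or of the two field equations on $\R^2\times\R$, and it has bounded derivatives. We call it a \emph{limit solution along $(z_n,t_n)$}.

\subsection{Preliminaries}

For $r\in\R$, consider the linear system
\begin{equation}\label{lin}
\p_tv-d\Delta v=rv\ \text{ in }\Omega,\qquad
\p_tw-D\p_{xx}w+\mu w=\nu v,\quad -d\,\p_yv+\nu v=\mu w\ \text{ on }y=0 .
\end{equation}
Super- and subsolutions are defined by replacing the equalities with $\ge$ and $\le$. The function $\Gamma(\beta)=d\beta^2+\frac{\mu d\beta}{\nu+d\beta}$ is an increasing bijection of $[0,\infty)$. Set
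\[
\beta_r(p)=\Gamma^{-1}\big([(D-d)p^2-r]_+\big),\qquad H_r(p)=dp^2+d\beta_r(p)^2+r,
\]
\[
L_r=H_r^*,\qquad \ell_r(\xi)=\frac{|\xi|^2}{4d}-r\quad(\xi\in\R^2).
\]
For $r>0$, $H_r$ is the effective road Hamiltonian of \cite{HL}. We need negative $r$ as well.

\begin{lemma}\label{H}
\begin{enumerate}[label=\rm(\roman*)]
\item $H_r$ is even, $C^1$, strictly convex and superlinear. Hence so is $L_r$.
\item $0<H_{r'}-H_r\le r'-r$ for $r<r'$. Moreover, $H_r(0)=r$ for $r\ge0$, and $H_r(0)<0$ for $r<0$.
\item If $\lambda>H_r(p)$, then \eqref{lin} has a supersolution $e^{\lambda t-px}(\phi(y),\psi)$ with $\psi>0$ and $0<\inf\phi\le\sup\phi<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
By definition, $\lambda\ge H_r(p)$ if and only if
\begin{equation}\label{epi}
\lambda\ge dp^2+r\quad\text{and}\quad
\lambda\ge Dp^2-\mu+\frac{\mu\nu}{\nu+\sqrt{d(\lambda-dp^2-r)}}.
\end{equation}
The last fraction is a convex decreasing function of a concave function of $(p,\lambda)$, so it is convex. Both inequalities are thus strict at the midpoint of two points of the epigraph with different $p$. This proves strict convexity. Since $\Gamma'>0$ on $[0,\infty)$, the map $s\mapsto\Gamma^{-1}(s_+)^2$ is $C^1$, and (i) follows.

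Decreasing $r$ makes both inequalities in \eqref{epi} strict, and it does not decrease $\beta_r$. This gives the first part of (ii). For $r<0$ we have $d\beta_r(0)^2<\Gamma(\beta_r(0))=-r$, which gives the second.

For (iii), define $\beta>\beta_r(p)$ by $\lambda=dp^2+d\beta^2+r$. Take $\phi=e^{-\beta y}+\e$ and $\mu\psi=\nu(1+\e)+d\beta$. The field inequality and the boundary condition hold. The road inequality is strict for $\e=0$ by \eqref{epi}, so it holds for small $\e>0$.
\end{proof}

Let $c_F=2\sqrt{d\delta}$ and $c_R=\min_{p>0}H_\delta(p)/p$, and let $p_R$ be the minimizer. Then $L_\delta\le0$ exactly on $[-c_R,c_R]$, and $L_\delta'(c_R)=p_R$. Also $L_{-m}\ge-H_{-m}(0)>0$. For $0<c\le\infty$, define
\[
A_c(p)=\sup_{|q|\le c}\big\{pq-L_\delta(q)_+\big\}.
\]
This function is even and convex, and for $p\ge0$ it is given by
\begin{equation}\label{A}
A_\infty(p)=\begin{cases}c_Rp,&p\le p_R,\\ H_\delta(p),&p\ge p_R,\end{cases}
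\qquad
A_c(p)=\begin{cases}A_\infty(p),&p\le p_c,\\ cp-L_\delta(c)_+,&p\ge p_c.\end{cases}
\end{equation}
Here $p_c=0$ if $c<c_R$, and $p_c=L_\delta'(c)$ if $c_R\le c<\infty$. By Lemma \ref{H}(ii) and convexity, $H_{-m}<A_\infty\le H_\delta$.

Now let $\cK$ be either $\R^2$ or a compact convex neighbourhood of $0$ that is symmetric about both axes. Put $S(k)=\sup_{z\in\cK}k\cdot z$ and $c=S(e_1)$. By symmetry, $\cK$ meets the road in $\{|x|\le c\}$. For $k=(k_1,k_2)\in\R^2$, define
\begin{equation}\label{Lambda}
\begin{aligned}
G(k)&=\max\big\{A_c(k_1),\ H_{-m}(k_1),\ d|k|^2-m\big\},&\qquad h(k)&=d|k|^2+\delta,\\
P(k)&=\min_{k'\in\R^2}\big\{G(k')+S(k-k')\big\},& \Lambda(k)&=\max\{h(k),P(k)\},
\end{aligned}
\end{equation}
and
\begin{equation}\label{Z}
J=\Lambda^*,\qquad \cZ=\{J\le0\}=\{z:\ k\cdot z\le\Lambda(k)\text{ for all }k\in\R^2\}.
\end{equation}
If $\cK=\R^2$, then $\Lambda(k)=\max\{h(k),A_\infty(k_1)\}$, and we write $\cW$ for $\cZ$. Propositions \ref{upper} and \ref{lower} below, applied to \eqref{single}, show that $\cW$ is the expansion shape of \cite{BRR16,HL}.

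The function $J$ is a minimal cost. A \emph{path to $z$} consists of times $0=t_0\le t_1\le t_2\le t_3\le t_4=1$ and points $z_0=0,z_1,z_2,z_3,z_4=z$ such that
\[
z_1,z_2\in\R\times\{0\},\qquad z_1\in t_1\cK,\qquad z_3\in t_3\cK,\qquad z_i-z_{i-1}=s_i\xi_i,
\]
where $s_i=t_i-t_{i-1}$, $\xi_1=q_1e_1$, $\xi_2=q_2e_1$ and $\xi_3,\xi_4\in\R^2$. Its \emph{cost} is
\begin{equation}\label{cost}
s_1L_\delta(q_1)_++s_2L_{-m}(q_2)+s_3\ell_{-m}(\xi_3)+s_4\ell_\delta(\xi_4).
\end{equation}
On the first leg the predators follow the road within the range of the prey. The positive part reflects the fact that their density cannot exceed a constant. On the second and third legs they starve, first on the road and then in the field. On the last leg they are back within the range of the prey. The constraints and the cost are jointly convex in the variables $(t_i,z_i)$.

\begin{lemma}\label{path}
$J(z)$ is the minimal cost of a path to $z$. If $z\in\Ob$, the minimum is attained with $z_3\in\Ob$. Moreover, $J(0)<0$ and $B_{c_F}\subset\cZ\subset\cW\subset B_{c_R}$.
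\end{lemma}

\begin{proof}
Let $f_1=(L_\delta)_+$ on $[-c,c]$ and $f_1=+\infty$ elsewhere. Let $f_2=\conv(f_1,L_{-m})$, and extend it by $+\infty$ off the road. Put $f_3=\conv(f_2,\ell_{-m})$ and $f_4=\conv(f_3+I_\cK,\ell_\delta)$, where $I_\cK$ is $0$ on $\cK$ and $+\infty$ elsewhere. These functions are lower semicontinuous and superlinear, so the infima defining the convex hulls are attained. Unwinding the definitions shows that $f_4$ is the minimal cost.

The conjugate of a convex hull is the maximum of the conjugates, and $(f_3+I_\cK)^*$ is the infimal convolution of $f_3^*$ with $S$ \cite[Theorems 16.4 and 16.5]{Ro}. Hence $f_3^*=G$ and $f_4^*=\Lambda$. Since $f_4$ is finite and convex, $f_4=J$. Reflecting $z_3$ into $\Ob$ does not increase the cost.

Finally, $h\le\Lambda\le\max\{h,A_\infty(k_1)\}$ gives $J\le\ell_\delta$ and $\cZ\subset\cW$. If $|k|=p_R$, then both $h(k)$ and $A_\infty(k_1)$ are at most $c_Rp_R$. Hence $\cW\subset B_{c_R}$.
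\end{proof}

\subsection{Main Results}

The \emph{prey shape} $\cK$ is $B_{2\sqrt{d_1}}$ if $\nu_1=0$. If $\nu_1>0$, it is the set $\cW$ computed with $(d_1,D_1,\mu_1,\nu_1,1)$ in place of $(d,D,\mu,\nu,\delta)$. With this $\cK$ in \eqref{Lambda} and \eqref{Z}, set
\[
\cV=\cK\cap\cZ,\qquad (u^*,v^*)=\Big(\frac{1+am}{1+ab},\ \frac{b-m}{1+ab}\Big).
\]
Thus $\cV$ is the compact convex set of points of $\cK$ that can be reached by a path of nonpositive cost.

\begin{theorem}\label{main}
Assume {\rm(H)} and let $0<\e<1$. The following limits hold as $t\to\infty$, uniformly for $z\in\Ob$ in the sets indicated.
\begin{enumerate}[label=\rm(\roman*)]
\item $u\to0$ outside $(1+\e)t\cK$, and $v\to0$ outside $(1+\e)t\cV$.
\item $(u,v)\to(u^*,v^*)$ in $(1-\e)t\cV$, and $(u,v)\to(1,0)$ in $(1-\e)t\cK\setminus(1+\e)t\cV$.
\item At the road points of these sets, $\mu w$ has the same limit as $\nu v$, and $\mu_1\omega$ has the same limit as $\nu_1u$. The predators' speed along the road is $\min\{c,c_R\}$.
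\end{enumerate}
Moreover, locally uniformly for $\zeta\in\Ob\cap\inte\cK$,
\begin{equation}\label{rate}
\lim_{t\to\infty}\frac1t\ln v(t\zeta,t)=-J(\zeta)_+ .
\end{equation}
\end{theorem}

The second theorem describes $\cV$ when the prey ignores the road. Paths without the two middle legs reach the set
\[
\cZ_c=\big\{sqe_1+(1-s)\xi:\ 0\le s\le1,\ |q|\le c,\ sL_\delta(q)_++(1-s)\ell_\delta(\xi)\le0\big\},
\]
which is the convex hull of $B_{c_F}\cup\{\pm ce_1\}$ when $c\le c_R$. We need two thresholds. The first is
\[
c^\sharp=H_\delta'(p^\sharp),\qquad\text{where $p^\sharp>0$ solves } H_\delta(p^\sharp)=2\delta .
\]
For the second, let $c>c_F$ and define $\bar\beta>0$ by $d\bar\beta^2=\delta(1-c_F^2/c^2)$. If $m\ge d\bar\beta^2$, set $D^\flat=\infty$. Otherwise let $\bar p$ be the smaller root of $cp-dp^2=d\bar\beta^2-m$, and set
\[
D^\flat=\frac1{\bar p^{\,2}}\Big(c\bar p+\frac{\mu d\bar\beta}{\nu+d\bar\beta}\Big).
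\]

\begin{theorem}\label{phase}
Let $\nu_1=0$, so that $c=2\sqrt{d_1}$. If $D\le2d$ or $c\le c_F$, then $\cV=\cW\cap B_c=B_{\min\{c,c_F\}}$. If $D>2d$, then $c_F<c_R<c^\sharp$ and the following hold.
\begin{enumerate}[label=\rm(\roman*)]
\item If $c\ge c^\sharp$, then $\cV=\cW=\cW\cap B_c$.
\item If $c_R\le c<c^\sharp$, then $\cV=\cZ_c\subsetneq\cW=\cW\cap B_c$.
\item If $c_F<c<c_R$, then
\[
\conv\big(B_{c_F}\cup\{\pm ce_1\}\big)\subset\cV\subsetneq\cW\cap B_c ,
\]
and the first inclusion is an equality if and only if $D\le D^\flat$.
\end{enumerate}
Whenever $c>c_F$, the predators are strictly slower than the prey in every direction other than $\pm e_1$.
\end{theorem}

When $D^\flat<\infty$, the regime $c_F<c<c_R$, $D>D^\flat$ occurs for all large $D$. In it, part of $\cV$ is reached only by paths that leave the range of the prey and later re-enter it.

\begin{remark}\label{example}
Here is a direct counterexample to the formula of \cite[Theorem 2.8]{XRW}; see Figure \ref{fig}. Take
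\[
\nu_1=0,\quad m=d=\mu=\nu=1,\quad b=2,\quad d_1=4,\quad D=100,\quad u_0\le1 .
\]
Then $c_F=2$ and $c=4$. Also $c_R>7$, because $H_\delta(p)\ge\max\{p^2+1,100p^2-1\}$. The point $\zeta=(7/2,1)$ is the midpoint of $(7,0)$ and $(0,2)$, so it is interior to $\cW\cap B_4$.

The growth rate $g=-1+2u-v$ is at most $1$. For large $t$, it is at most $-3/4$ where $x\ge4.2\,t$. Consequently
\[
\bar v=e^{-\sqrt3y/2}\big(1+18e^{2.1t-x/2}\big)
\]
satisfies $\p_t\bar v-\Delta\bar v\ge g\bar v$ for large $t$. On the road, $\bar v\ge1$ and $v$ is bounded. At any fixed time, $v\le Ce^{-\sqrt3y/2}$ by \eqref{tail} below. Hence $v\le C\bar v$ for large $t$, and $v(t\zeta,t)\to0$.

The step that fails in \cite{XRW} is Proposition 2.7(b), which is used in their Lemma 3.7. It says that the support of the oblique subsolution of \cite{BRR16} is translated rigidly. However, \cite[Lemma 4.1]{BRR16} prescribes the motion of one point only. A compact support translated obliquely leaves the road, after which it cannot move faster than $c_F$ without decaying.
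\end{remark}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.75]
\fill[gray!30] (4,0)--(60:2) arc(60:120:2)--(-4,0)--cycle;
\draw (4,0) arc(0:180:4);
\draw (4,0)--(60:2) arc(60:120:2)--(-4,0);
\draw[dashed] (7,0)--(73.4:2) arc(73.4:106.6:2)--(-7,0);
\draw[thick] (-7.4,0)--(7.4,0);
\fill (3.5,1) circle(2pt) node[below]{$\zeta$};
\node at (0,0.9){$\cV$};
\node at (0,3){$\cK=B_4$};
\end{tikzpicture}
\caption{The example of Remark \ref{example}. The shaded set is $\cV$. The region under the dashed curve is contained in $\cW$.}\label{fig}
\end{figure}

\section{Spreading Properties of \texorpdfstring{\eqref{sys}}{(1.2)}}\label{s3}

We first reduce each species to a single road-field system in an expanding habitat. We then bound the solution of that system from above and from below, and finally prove Theorem \ref{main}.

\subsection{Important Lemmas}

\subsubsection{Pointwise comparisons between the two species}

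The next lemma is a form of the comparisons in \cite{DJ} and \cite[Lemmas 3.1 and 3.14]{XRW}.

\begin{lemma}\label{point}
We have $\limsup_{t\to\infty}\sup_zu(z,t)\le1$. Every limit solution has the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item If $u(\cdot,0)$ vanishes somewhere, then $v(\cdot,0)\equiv0$.
\item If $v(\cdot,0)$ vanishes somewhere and $\inf u>0$, then $u(\cdot,0)\equiv1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma>0$. Suppose that a bounded pair $(Z,Y)$ satisfies the last two equations of \eqref{lin} for $t\ge t_0$, and that $\p_tZ-d\Delta Z\le-\gamma Z$ wherever $Z>0$. Choose $\kappa>0$ with $-\kappa>H_{-\gamma}(0)$. Lemma \ref{H}(iii) with $p=0$ and Lemma \ref{comp} give
\begin{equation}\label{decay}
Z\le Ce^{-\kappa(t-t_0)},
\end{equation}
where $C$ depends on $(Z,Y)$ only through its supremum norm. The same holds with the prey's parameters, with the Neumann condition, and in the whole plane. Taking $(Z,Y)=(u-1,\omega-\nu_1/\mu_1)$ proves the first assertion.

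In case (i), the strong maximum principle and Hopf's lemma give $u\equiv0$ for $t\le0$. Hopf's lemma applies because $\p_yu\le0$ at a zero of $u$ on the road. Now use \eqref{decay} with $Z=v$ and $\gamma=m$, and let $t_0\to-\infty$. In case (ii) we get $v\equiv0$ for $t\le0$ in the same way, and we use \eqref{decay} with $Z=1-u$ and $\gamma=\inf u$.
\end{proof}

\subsubsection{One species in an expanding habitat}

From here to the end of Section \ref{pers}, $\cK$ is any set allowed in \eqref{Lambda}, possibly $\R^2$. We let $(v,w)$ be a bounded nonnegative classical solution of
\begin{equation}\label{hab}
\p_tv-d\Delta v=g(z,t)v\ \text{ in }\Omega,\qquad
\p_tw-D\p_{xx}w+\mu w=\nu v,\quad -d\,\p_yv+\nu v=\mu w\ \text{ on }y=0,
\end{equation}
with nontrivial compactly supported initial data. We assume that $g$ is bounded, and that for each $\sigma\in(0,1)$ there are $\eta,T>0$ such that the following hold for $t\ge T$.
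\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item $g\le\delta+\sigma$ everywhere, and $g\le-m+\sigma$ for $z\notin(1+\sigma)t\cK$.
\item If $v(z,t)\le\eta$, then $g(z,t)\ge-m-\sigma$. If in addition $z\in(1-\sigma)t\cK$, then $g(z,t)\ge\delta-\sigma$.
\end{enumerate}

The lower bound needs a subsolution for each leg of a path. The use of complex exponentials below comes from \cite{BRR13,BRR16}. We adapt it to arbitrary speeds and decay rates.

\begin{lemma}\label{sub}
Let $r\in\R$, and let $z(t)=(x(t),y(t))$ move in $\Ob$ with constant velocity $\xi$ during some time interval. Suppose that either
\begin{enumerate}[label=\rm(\alph*)]
\item $\kappa>\ell_r(\xi)$, or
\item $y(t)\equiv0$, $\xi=qe_1$ and $\kappa>L_r(q)$.
\end{enumerate}
Then there are continuous, nonnegative, compactly supported functions $\Phi\not\equiv0$ and $\Psi$, depending only on $r,\xi,\kappa$, with the following property. Each component of
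\[
(\underline v,\underline w)=e^{-\kappa t}\big(\Phi(z-z(t)),\ \Psi(x-x(t))\big)
\]
is smooth where it is positive, and satisfies there its subsolution inequalities for \eqref{lin}.
\end{lemma}

\begin{proof}
(a) Let $\varphi_N$ be the principal Dirichlet eigenfunction of the disc of radius $N$ centred at $(0,N+1)$, extended by zero. Its eigenvalue $\lambda_N$ tends to $0$ as $N\to\infty$. Take $\Phi=e^{-\xi\cdot z/2d}\varphi_N$ and $\Psi=0$, with $d\lambda_N\le\kappa-\ell_r(\xi)$. The support of $\underline v$ does not meet the road.

(b) Let $\hat p=L_r'(q)$ and $\hat\beta=\beta_r(\hat p)$. If $\hat\beta=0$, then $q=2d\hat p$ and $L_r(q)=\ell_r(qe_1)$, so (a) applies. Suppose that $\hat\beta>0$. Since increasing $\kappa$ preserves the inequalities, we may assume that $\kappa-L_r(q)$ is small.

The functions $\beta_r$ and $H_r$ extend holomorphically to a small disc about $\hat p$. The function $H_r(p)-qp$ is not constant. It equals $-L_r(q)$ at $\hat p$, and is at least $-L_r(q)$ for real $p$. By the open mapping theorem it takes the value $-\kappa$ in the disc, necessarily at a nonreal point.

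For large $N$, set $M=\beta\coth(N\beta)$ and $\Gamma_N(\beta)=d\beta^2+\frac{\mu dM}{\nu+dM}$. Then $\Gamma_N\to\Gamma$ uniformly on a complex neighbourhood of $\hat\beta$, and $\Gamma'(\hat\beta)\ne0$. So the local inverses also converge. By Hurwitz's theorem, for large $N$ there are $p\notin\R$ and $\beta$, with $\operatorname{Re}\beta>0$ and $\operatorname{Re}M>0$, such that
\[
\Gamma_N(\beta)=(D-d)p^2-r,\qquad d(p^2+\beta^2)+r=qp-\kappa .
\]
These equations say that
\[
(V,W)=e^{-\kappa t-p(x-x(t))}\Big(\frac{\sinh\beta(N-y)}{\sinh\beta N},\ \frac{\nu+dM}{\mu}\Big)
\]
is a complex solution of \eqref{lin} in the strip $0\le y\le N$. It has continuous arguments
\[
\theta_V=-(\operatorname{Im}p)(x-x(t))+\vartheta(y),\qquad
\theta_W=-(\operatorname{Im}p)(x-x(t))+\arg(\nu+dM),
\]
where $\vartheta$ is bounded on $[0,N)$, $\vartheta(0)=0$ and $|\arg(\nu+dM)|<\pi/2$.

Let $\underline v=\operatorname{Re}V$ on $\{|\theta_V|<\pi/2,\ y<N\}$ and $\underline w=\operatorname{Re}W$ on $\{|\theta_W|<\pi/2\}$, and extend both by zero. They are continuous and compactly supported. At a road point where $\underline v>0$ we have $|\theta_W|<\pi$, hence $\operatorname{Re}W\le\underline w$. Similarly, $\operatorname{Re}V\le\underline v$ at a road point where $\underline w>0$. The required inequalities follow.
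\end{proof}

The next lemma allows us to pass from one leg to the next. We write $B_\rho(z_0)=z_0+B_\rho$.

\begin{lemma}\label{relay}
Given $0<\rho_0<\rho$, there is $\gamma>0$ such that the following holds for all $z_0\in\Ob$, $t\ge0$ and $\theta>0$. If $v(\cdot,t)\ge\theta$ on a disc of radius $\rho_0$ contained in $\Omega\cap B_\rho(z_0)$, then $v(\cdot,t+1)\ge\gamma\theta$ on $\Ob\cap B_\rho(z_0)$, and $w(\cdot,t+1)\ge\gamma\theta$ at the road points of $B_\rho(z_0)$.
\end{lemma}

\begin{proof}
We have $\p_tv-d\Delta v\ge-\|g\|_\infty v$ in $\Omega$, and $-d\,\p_yv+\nu v\ge0$ on the road. The Robin heat kernel of $\Omega$ is continuous and positive up to the boundary. It is invariant under translations in $x$ and dominates the Dirichlet kernel. It is therefore bounded below for times in $[1/2,1]$ and points at distance at most $2\rho+1$. Hence $v\ge\gamma'\theta$ on $(\Ob\cap B_{\rho+1}(z_0))\times[t+1/2,t+1]$. Duhamel's formula for the road equation gives the bound on $w$.
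\end{proof}

\subsection{Upper Bounds}

\begin{proposition}\label{upper}
For each $k\in\R^2$ and $\lambda>\Lambda(k)$, there are $\sigma,C,T>0$ such that
\begin{equation}\label{up}
v(z,t)\le Ce^{\lambda t-k\cdot z}\qquad\text{for }t\ge T,\ z\in\Ob\cap(1+\sigma)t\cK .
\end{equation}
Consequently, for each $\e>0$ there is $\sigma>0$ such that $v\to0$ uniformly in $(1+\sigma)t\cK\setminus(1+\e)t\cZ$.
\end{proposition}

\begin{proof}
If $k_2\ge0$, the pair $e^{\lambda t}\big(e^{-k\cdot z},\frac{\nu+dk_2}{\mu}e^{-k_1x}\big)$ is a supersolution of \eqref{hab} for large $\lambda$. Hence, for every $k\in\R^2$ and $T>0$,
\begin{equation}\label{tail}
v(z,T)\le Ce^{-k\cdot z},\qquad w(x,T)\le Ce^{-k_1x}.
\end{equation}
The case $k_2<0$ follows from the case $k_2=0$. Thus all the comparisons below can be started at an arbitrarily late time.

\smallskip
\noindent\textit{Step 1. If $\lambda>A_\infty(p)$, then $v\le Ce^{\lambda t-px}$ for large $t$.}
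For $|p|\ge p_R$ we have $\lambda>H_{\delta+\sigma}(p)$ for small $\sigma$. The claim then follows from (A1), Lemma \ref{H}(iii) and Lemma \ref{comp}. For $|p|<p_R$, use $v\le\|v\|_\infty^{1-\theta}v^\theta$ with $\theta=|p|/p_R$, together with the bound at $\pm p_R$.

\smallskip
\noindent\textit{Step 2. The same bound holds if $\lambda>\max\{A_c(p),H_{-m}(p)\}$.}
For $c=\infty$ this is Step 1, so let $c<\infty$. By \eqref{A}, there is $p'$ with $A_c(p)=A_\infty(p')+c|p-p'|$. Choose $\sigma$ so small that
\[
A_\infty(p')+\sigma+(1+\sigma)c|p-p'|\le\lambda,\qquad H_{-m+\sigma}(p)<\lambda .
\]
Step 1, applied at $p'$, gives $v\le Ce^{\lambda t-px}$ for $|x|\le(1+\sigma)ct$. Let $(\bar v,\bar w)$ be a large multiple of the supersolution in Lemma \ref{H}(iii) with $r=-m+\sigma$. Since $\inf\phi>0$, we can arrange that $\bar v\ge v$ for $|x|\le(1+\sigma)ct$, $t\ge T$, and that $(\bar v,\bar w)\ge(v,w)$ at time $T$. Wherever $\bar v<v$, we then have $z\notin(1+\sigma)t\cK$, so $g\le-m+\sigma$. Lemma \ref{comp} yields $v\le\bar v$.

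\smallskip
\noindent\textit{Step 3. Proof of \eqref{up}.}
Let $k'$ attain the minimum defining $P(k)$. Choose $\sigma$ so small that, with $\lambda'=G(k')+\sigma$,
\[
\lambda'+(1+\sigma)S(k-k')\le\lambda,\qquad h(k)+2\sigma\le\lambda .
\]
Put $E_1=e^{\lambda't-k'\cdot z}$ and $E_2=e^{\lambda t-k\cdot z}$. The first inequality gives $E_1\le E_2$ in $(1+\sigma)t\cK$. Let $\mathcal L=\p_t-d\Delta-g$. For large $t$, (A1) gives $\mathcal LE_2\ge\sigma E_2$ everywhere, and
\[
\mathcal LE_1\ge(-m+\sigma-g)E_1\ge
\begin{cases}0,&z\notin(1+\sigma)t\cK,\\ -(m+\delta)E_2,&z\in(1+\sigma)t\cK.\end{cases}
\]
Hence $\bar v=C\big(E_1+\sigma^{-1}(m+\delta)E_2\big)$ satisfies $\mathcal L\bar v\ge0$. For large $C$, we have $v\le CE_1$ on the road by Step 2, and at time $T$ by \eqref{tail}. Lemma \ref{comp} with $Y=0$ gives $v\le\bar v$, and \eqref{up} follows.

\smallskip
Finally, the boundary of $(1+\e)\cZ$ is compact and disjoint from $\cZ$. So there are $\gamma>0$ and finitely many pairs $(k^j,\lambda^j)$, with $\lambda^j>\Lambda(k^j)>0$, such that $\max_j(k^j\cdot\zeta-\lambda^j)\ge\gamma$ on this boundary. By scaling, the same holds outside $(1+\e)\cZ$. The last assertion follows from \eqref{up}.
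\end{proof}

\subsection{Lower Estimates}

\subsubsection{Persistence}\label{pers}

\begin{proposition}\label{lower}
Let $\zeta_0\in\Ob\cap\inte\cK$ and $\alpha>J(\zeta_0)$. There is $\gamma>0$ such that
\[
v(\tau\zeta,\tau)\ge\gamma e^{-\alpha_+\tau}
\]
for all large $\tau$ and all $\zeta\in\Ob$ in a neighbourhood of $\zeta_0$. Consequently, for each $\e\in(0,1)$,
\[
\liminf_{t\to\infty}\ \inf\big\{v(z,t):\ z\in\Ob\cap(1-\e)t(\cK\cap\cZ)\big\}>0 .
\]
\end{proposition}

\begin{proof}
\textit{Step 1. Choice of a path.}
For small $\e'>0$, take an optimal path to $\zeta_0/(1-\e')$ with vertices in $\Ob$. Form its convex combination with the resting path $(t_i,z_i)=(i/4,0)$, giving the latter the weight $\e'$. The cost is convex and $J$ is continuous, so for small $\e'$ we obtain a path to $\zeta_0$ of cost less than $\alpha$. It satisfies $s_i>0$ for all $i$, $z_1\in\inte(t_1\cK)$ and $z_3\in\inte(t_3\cK)$.

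Fix $\sigma>0$ so small that the cost is less than $\alpha-3\sigma$, and that $z_1/t_1$, $z_3/t_3$ and $\zeta_0$ are interior to $(1-2\sigma)\cK$. Set
\[
\kappa_1=L_\delta(q_1)_++3\sigma,\quad\kappa_2=L_{-m}(q_2)+3\sigma,\quad
\kappa_3=\ell_{-m}(\xi_3)+3\sigma,\quad\kappa_4=\ell_\delta(\xi_4)+3\sigma .
\]
Then $\kappa_1,\kappa_2,\kappa_3>0$ and $\sum s_i\kappa_i<\alpha$.

Now replace the endpoint by a nearby $\zeta\in\Ob$, keeping the $\kappa_i$ fixed. Only $\xi_4$ changes, and $\kappa_4\ge\ell_\delta(\xi_4)+2\sigma$ still holds. Let $X:[0,1]\to\Ob$ be the piecewise affine curve with $X(t_i)=z_i$. By convexity, $X(s)\in(1-2\sigma)s\cK$ on the first and last legs.

\smallskip
\noindent\textit{Step 2. Subsolutions along the legs.}
Let $r_1=r_4=\delta-\sigma$ and $r_2=r_3=-m-\sigma$. By Lemma \ref{H}(ii), $L_{r-\sigma}\le L_r+\sigma$. So Lemma \ref{sub} applies on the $i$th leg with $r=r_i$, $\kappa=\kappa_i$ and $z(t)=\tau X(t/\tau)$. We use case (b) on the first two legs and case (a) on the last two. Denote the profiles by $(\Phi_i,\Psi_i)$. They do not depend on $\tau$, and the explicit formula for $\Phi_4$ makes all bounds uniform in $\zeta$.

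Choose $\rho$ so that all profiles are supported in $B_{\rho/2}$ and all $|\xi_i|\le\rho/2$. Let $\eta,T$ be given by (A2). Fix $T_1\ge T$ with $B_\rho\subset\sigma T_1\cK$. For $t\ge T_1$, the supports on the first and last legs then lie in $(1-\sigma)t\cK$.

Consider a multiple $(\underline v,\underline w)$ of the $i$th subsolution on a time interval within the $i$th leg, after $T_1$, and suppose that $\underline v\le\eta$ on this interval. Wherever $v<\underline v$, (A2) gives $g\ge r_i$. By Lemma \ref{comp}, if $(\underline v,\underline w)\le(v,w)$ at the beginning of the interval, then the same holds throughout.

\smallskip
\noindent\textit{Step 3. Chaining the legs.}
Below, the $\gamma_j$ are small positive constants independent of $\tau$ and $\zeta$. Since $v$ and $w$ are positive at time $T_1$, Step 2 gives
\[
v(z,t)\ge\gamma_1e^{-\kappa_1t}\Phi_1(z-\tau X(t/\tau))\qquad\text{for }T_1\le t\le t_1\tau-1 .
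\]
By Lemma \ref{relay}, at time $t_1\tau$ both $v$ and $w$ are at least $\gamma_2e^{-s_1\kappa_1\tau}$ on $B_\rho(\tau z_1)$. We repeat this argument on $[t_1\tau,t_2\tau-1]$ and on $[t_2\tau,t_3\tau-1]$. The amplitudes decrease, so the subsolutions stay below $\eta$. We obtain
\[
v(\cdot,t_3\tau)\ge\gamma_3e^{-(s_1\kappa_1+s_2\kappa_2+s_3\kappa_3)\tau}\qquad\text{on }\Ob\cap B_\rho(\tau z_3).
\]
On $[t_3\tau,\tau-1]$ we use
\[
\underline v=\gamma_4e^{-\alpha_+\tau+\kappa_4(\tau-t)}\Phi_4(z-\tau X(t/\tau)).
\]
The exponent is affine in $t$. It is at most $-(s_1\kappa_1+s_2\kappa_2+s_3\kappa_3)\tau$ at $t=t_3\tau$, and it is nonpositive at $t=\tau$. So for small $\gamma_4$, the function $\underline v$ starts below $v$ and stays below $\eta$. Step 2 and one more application of Lemma \ref{relay} give $v(\tau\zeta,\tau)\ge\gamma e^{-\alpha_+\tau}$.

Finally, $J\le\e J(0)<0$ on $(1-\e)\cZ$ by convexity. Taking $\alpha=0$ and using compactness gives the last assertion.
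\end{proof}

\subsubsection{Convergence of solutions}

We return to \eqref{sys}. For the following Liouville property in the whole space, see \cite{DGGS,GS}. For $\nu_1=0$ and $m=1$ it is stated in \cite[Lemma 3.18]{XRW}. The functional used there gives the predators an extra weight $R^{-2}$, with which the predation terms do not cancel. We therefore give a proof with the classical weights. An entropy method for the linear road-field model appears in \cite{AC}.

\begin{lemma}\label{liouville}
If a limit solution satisfies $\inf u>0$ and $\inf v>0$, then $(u,v)\equiv(u^*,v^*)$.
\end{lemma}

\begin{proof}
We treat the half-plane. In the whole plane one omits the road terms. Duhamel's formula gives $w\ge(\nu/\mu)\inf v$, and likewise for $\omega$. Put $w^*=\nu v^*/\mu$, $\omega^*=\nu_1u^*/\mu_1$ and $E(s,s^*)=s-s^*-s^*\ln(s/s^*)$. For $0<\e\le1$, let $\varphi=e^{-\e\sqrt{1+|z|^2}}$. Then $|\nabla\varphi|\le\varphi$, $|D^2\varphi|\le C\e\varphi$, and $\p_y\varphi=0$ on the road. Define
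\[
\mathcal F(t)=\int_\Omega\varphi\Big[\frac baE(u,u^*)+E(v,v^*)\Big]dz+\int_{y=0}\varphi\Big[\frac baE(\omega,\omega^*)+E(w,w^*)\Big]dx .
\]
The reaction and exchange terms satisfy
\[
\frac ba(u-u^*)(1-u-av)+(v-v^*)(-m+bu-v)=-\frac ba(u-u^*)^2-(v-v^*)^2,
\]
\[
\Big(1-\frac{v^*}v\Big)(\mu w-\nu v)+\Big(1-\frac{w^*}w\Big)(\nu v-\mu w)=-\frac{v^*}{\mu vw}(\nu v-\mu w)^2,
\]
with the analogous exchange identity for the prey. All densities are bounded above and away from zero. Integration by parts therefore gives $\mathcal F'\le C\e\mathcal F-\gamma\mathcal D$, where $C,\gamma>0$ do not depend on $\e$ and
\[
\begin{aligned}
\mathcal D={}&\int_\Omega\varphi\big[(u-u^*)^2+(v-v^*)^2+|\nabla u|^2+|\nabla v|^2\big]dz\\
&+\int_{y=0}\varphi\big[(\nu_1u-\mu_1\omega)^2+(\nu v-\mu w)^2\big]dx .
\end{aligned}
\]
We have $\mu|w-w^*|\le|\mu w-\nu v|+\nu|v-v^*|$ on the road, and similarly for $\omega$. We also have the trace inequality
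\[
\int_{y=0}\varphi f^2\,dx\le\int_\Omega|\p_y(\varphi f^2)|\,dz\le\int_\Omega\varphi\big(2f^2+|\nabla f|^2\big)dz .
\]
Since $E(s,s^*)\le C(s-s^*)^2$ on the relevant range, it follows that $\mathcal F\le C\mathcal D$ with $C$ independent of $\e$. Fixing $\e$ small, we get $\mathcal F'\le-\gamma'\mathcal F$ on $\R$ with $\gamma'>0$. As $\mathcal F$ is bounded and nonnegative, $\mathcal F\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textit{Step 1. The prey.}
By Lemma \ref{point}(i) and compactness, for each $\sigma>0$ there are $\eta,T>0$ such that
\begin{equation}\label{starve}
t\ge T\ \text{ and }\ u(z,t)\le\eta\quad\Longrightarrow\quad v(z,t)\le\sigma .
\end{equation}
Thus the prey's growth rate $1-u-av$ satisfies (A1) and (A2) with habitat $\R^2$ and with $1$ in place of $\delta$. If $\nu_1>0$, Propositions \ref{upper} and \ref{lower} applied to $(u,\omega)$ show that, for every $\e\in(0,1)$,
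\begin{equation}\label{prey}
u\to0\ \text{ uniformly outside }(1+\e)t\cK,\qquad \liminf_{t\to\infty}\ \inf_{\Ob\cap(1-\e)t\cK}u>0 .
\end{equation}
If $\nu_1=0$, then \eqref{starve} gives $1-\sigma-M_\sigma u\le1-u-av\le1-u$ for large $t$ and a suitable $M_\sigma$. Compactly supported nontrivial solutions of $\p_tu-d_1\Delta u=u(r-Mu)$ in $\R^2$ spread at speed $2\sqrt{d_1r}$ \cite{AW}. Even reflection and comparison give \eqref{prey} in this case too.

\smallskip
\noindent\textit{Step 2. The predators.}
By \eqref{prey}, Lemma \ref{point}(ii) and compactness, for each $\sigma\in(0,1)$ there are $\eta,T>0$ such that
\begin{equation}\label{food}
t\ge T,\quad z\in(1-\sigma)t\cK,\quad v(z,t)\le\eta\quad\Longrightarrow\quad u(z,t)\ge1-\sigma .
\end{equation}
Together with \eqref{prey} and $\limsup_{t\to\infty}\sup u\le1$, this shows that $g=-m+bu-v$ satisfies (A1) and (A2) with the prey shape $\cK$. Propositions \ref{upper} and \ref{lower} therefore apply to $(v,w)$. Since $v$ is bounded and $J=\Lambda^*$, they give \eqref{rate}.

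By \eqref{starve} and \eqref{prey}, $v\to0$ outside $(1+\sigma)t\cK$ for every $\sigma>0$. Combined with Proposition \ref{upper}, this proves (i). The second limit in (ii) then follows from \eqref{food}.

\smallskip
\noindent\textit{Step 3. Convergence.}
Let $t_n\to\infty$ and $z_n\in(1-\e)t_n\cV$. By \eqref{prey} and Proposition \ref{lower}, both used with $\e/2$, every limit solution along $(z_n,t_n)$ has $\inf u>0$ and $\inf v>0$. Lemma \ref{liouville} gives the first limit in (ii).

Along road points of any of the sets in (i) and (ii), the relevant field components of a limit solution are constant. The boundary conditions then give the limits in (iii). Finally, paths with only a first leg, together with Lemma \ref{path}, show that $\cV$ meets the road in $\{|x|\le\min\{c,c_R\}\}$.
\end{proof}

\section{The Expansion Shape when the Prey Ignores the Road}\label{s4}

In this section $\cK=B_c$, so $S(k)=c|k|$. Put $k_F=\sqrt{\delta/d}$, and note that $h\le2\delta$ on $B_{k_F}$. The next lemma reduces the comparison of shapes to a comparison of sets of exponents.

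\begin{lemma}\label{adm}
Let $f:\R^2\to\R$ be convex with $f(0)=0$. The sets
\[
\big\{z:\ k\cdot z\le\max\{h(k),f(k)\}\text{ for all }k\big\}\qquad\text{and}\qquad\{k\in B_{k_F}:\ f(k)\le h(k)\}
\]
determine each other.
\end{lemma}

\begin{proof}
For a unit vector $e$, the support function of the first set at $e$ is $\inf_{s>0}\max\{h(se),f(se)\}/s$ \cite[Theorem 13.5]{Ro}. The quotient $f(se)/s$ is nondecreasing. The quotient $h(se)/s$ decreases strictly from $+\infty$ on $(0,k_F]$ and increases afterwards. Hence the second set meets the ray through $e$ in a segment $\{se:0\le s\le s(e)\}$, and the infimum equals $d\,s(e)+\delta/s(e)$. This is an injective function of $s(e)\in(0,k_F]$.
\end{proof}

Let $\cA$, $\cA_c$ and $\cA_\infty$ be the second set in Lemma \ref{adm} for $f=P$, $f=A_c(k_1)$ and $f=A_\infty(k_1)$. The corresponding first sets are $\cZ$, $\cZ_c$ and $\cW$; for $\cZ_c$ this follows as in Lemma \ref{path}. Since $A_c$ is $c$-Lipschitz, we have $A_c(k_1)\le P(k)\le G(k)$. Hence $P(0)=0$ and
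\[
\cA_\infty\subset\cA\subset\cA_c .
\]
By symmetry it suffices to consider $k_1,k_2\ge0$.

\begin{proof}[Proof of Theorem \ref{phase}]
\textit{Step 1. The elementary cases.}
If $c\le c_F$, then $B_c\subset\cZ\subset\cW$ by Lemma \ref{path}. If $D\le2d$, then $\beta_\delta(k_F)=0$, so $c_R=c_F$ and $\cZ=\cW=B_{c_F}$. This proves the first assertion.

Let $c>c_F$, and take a path of nonpositive cost to $z$. Its first three legs have nonnegative cost, so either $t_3=1$ or $|\xi_4|\le c_F$. Thus $|z|\le t_3c+(1-t_3)c_F\le c$, and $\cV=\cZ$. If $|z|=c$, then $t_3=1$. This forces $s_2=s_3=0$, because $L_{-m}$ and $\ell_{-m}$ are positive. Hence
\begin{equation}\label{tips}
\cV\cap\p B_c\subset\{\pm ce_1\},
\end{equation}
which is the last assertion. From now on $D>2d$ and $c>c_F$.

\smallskip
\noindent\textit{Step 2. The threshold $c^\sharp$.}
Since $\beta_\delta(k_F)>0$, we have $c_R>c_F$ and $p^\sharp<k_F$. So $\beta=\beta_\delta(p^\sharp)$ is positive. At $p=p^\sharp$ we have $(D-d)p^2=\Gamma(\beta)+\delta>\beta\Gamma'(\beta)/2$, and therefore
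\[
pH_\delta'(p)=2dp^2+\frac{4d\beta(D-d)p^2}{\Gamma'(\beta)}>2dp^2+2d\beta^2=2\delta=H_\delta(p).
\]
Hence $p^\sharp>p_R$ and $c^\sharp>c_R$.

If $c\ge c^\sharp$, then $p_c\ge p^\sharp$. The functions $A_c$ and $A_\infty$ agree on $[0,p^\sharp]$ and exceed $2\delta$ beyond $p^\sharp$. Thus $\cA_c=\cA_\infty$, and (i) follows.

If $c<c^\sharp$, then $A_c(p^\sharp)<A_\infty(p^\sharp)=2\delta$. A vector with $|k|=k_F$ and $k_1$ slightly larger than $p^\sharp$ then belongs to $\cA_c\setminus\cA_\infty$. Hence $\cZ_c\ne\cW$.

\smallskip
\noindent\textit{Step 3. A sufficient condition for $\cV=\cZ_c$.}
Recall that $H_{-m}<A_c$ on $[0,p_c]$, and that $A_c$ is affine beyond $p_c$. So there is $p_0>p_c$ such that, for $p\ge0$,
\[
H_{-m}(p)\le A_c(p)\quad\Longleftrightarrow\quad p\le p_0 .
\]
The function $Q(p)=cp-dp^2$ is increasing on $[0,k_F]$, since $c>2dk_F$.

Let $k\in\cA_c$. If $k_1\le p_0$, then $P(k)\le G(k)\le h(k)$, so $k\in\cA$. If $k_1>p_0$, the choice $k'=(p_0,k_2)$ gives
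\[
P(k)\le\max\big\{A_c(k_1),\ dp_0^2+dk_2^2-m+c(k_1-p_0)\big\}.
\]
In that case $k\in\cA$ provided that
\begin{equation}\label{Q}
Q(k_1)-Q(p_0)\le\delta+m .
\end{equation}

Suppose that $c\ge c_R$ and $k_1>p_0$. Then
\[
Q(k_1)\le A_c(k_1)+L_\delta(c)\le2\delta+L_\delta(c),
\]
\[
Q(p_0)\ge Q(p_c)=H_\delta(p_c)+L_\delta(c)-dp_c^2\ge\delta+L_\delta(c).
\]
So \eqref{Q} holds, and $\cA=\cA_c$. With Step 2 and Lemma \ref{path}, this proves (ii).

\smallskip
\noindent\textit{Step 4. The case $c_F<c<c_R$.}
The convex set $\cW$ contains $B_{c_F}$ and $\pm c_Re_1$, so it contains an arc of $\p B_c$. By \eqref{tips}, $\cV\ne\cW\cap B_c$.

In this case $A_c(p)=c|p|$, so every $k\in\cA_c$ has $k_1\le2\delta/c<k_F$. Also $Q(2\delta/c)=\delta+d\bar\beta^2$. By Step 3, $\cA=\cA_c$ unless
\begin{equation}\label{crit}
p_0<2\delta/c\quad\text{and}\quad Q(p_0)<d\bar\beta^2-m .
\end{equation}

Conversely, assume \eqref{crit} and let $k=(2\delta/c,\bar\beta)$. Then $|k|=k_F$ and $h(k)=2\delta=ck_1$, so $k\in\cA_c$. If $k\in\cA$, there is $k'$ with
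\[
ck_1\ge G(k')+c|k-k'|\ge c|k_1'|+c|k_1-k_1'|\ge ck_1 .
\]
Equality holds throughout, so $k_2'=\bar\beta$, $k_1'\ge0$ and $G(k')=ck_1'$. The last identity gives $k_1'\le p_0$ and $d\bar\beta^2-m\le Q(k_1')\le Q(p_0)$. This contradicts \eqref{crit}. Hence $\cV\ne\cZ_c$ exactly when \eqref{crit} holds.

Finally, \eqref{crit} is equivalent to $m<d\bar\beta^2$ together with $p_0<\bar p$. The latter inequality means $H_{-m}(\bar p)>c\bar p$. Since $c\bar p-d\bar p^{\,2}+m=d\bar\beta^2$, the criterion \eqref{epi} turns this into $D>D^\flat$. This proves (iii).
\end{proof}

\begin{remark}
Steps 2 and 3 use only that $S(k)\ge c|k_1|$, with equality when $k_2=0$. This holds for every prey shape. So for $\nu_1>0$ and $D>2d$, we still have $\cV=\cK\cap\cZ_c$ when the prey's road speed satisfies $c\ge c_R$, and $\cV=\cK\cap\cW$ when $c\ge c^\sharp$. For $\nu_1>0$ and $c<c_R$, the shape is given by \eqref{Lambda} and \eqref{Z}.
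\end{remark}

\appendix
\section{A Comparison Principle}\label{app}

We need a version of the comparison principle of \cite{BRR13} in which the differential inequalities are imposed only where the order fails.

\begin{lemma}\label{comp}
Let $Z\in C(\Ob\times[t_0,t_1])$ and $Y\in C(\R\times[t_0,t_1])$ be bounded below, and nonnegative at $t=t_0$. Suppose that for $t>t_0$ each of them has the derivatives below at the points where it is negative, and that for some $C\ge0$,
\begin{align*}
\p_tZ-d\Delta Z&\ge CZ&&\text{where $Z<0$ and $y>0$},\\
-d\,\p_yZ+\nu Z&\ge\mu Y&&\text{where $Z<0$ and $y=0$},\\
\p_tY-D\p_{xx}Y+\mu Y&\ge\nu Z|_{y=0}&&\text{where $Y<0$}.
\end{align*}
Then $Z\ge0$ and $Y\ge0$.
\end{lemma}

\begin{proof}
Fix $K>C+5d+D$, and set
\[
Z_1=e^{Kt}(1+x^2+y^2+e^{-y}),\qquad Y_1=\frac\nu\mu e^{Kt}(2+x^2).
\]
This pair satisfies the three inequalities strictly at all points. For $\e>0$, the functions $Z+\e Z_1$ and $Y+\e Y_1$ are positive at $t=t_0$ and tend to $+\infty$ at spatial infinity. Suppose that one of them vanishes, and consider the first time at which this happens. At the vanishing point, the corresponding function $Z$ or $Y$ is negative, so the perturbed pair satisfies the corresponding inequality strictly there. But at a first zero the left-hand side is nonpositive and the right-hand side is nonnegative. This is a contradiction. Letting $\e\to0$ completes the proof.
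\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AC} M. Alfaro, C. Chainais-Hillairet, Long time behavior of the field-road diffusion model: an entropy method and a finite volume scheme, arXiv:2309.16242.

\bibitem{AW} D. G. Aronson, H. F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, Adv. Math. 30 (1978), 33--76.

\bibitem{BDR} H. Berestycki, R. Ducasse, L. Rossi, Influence of a road on a population in an ecological niche facing climate change, J. Math. Biol. 81 (2020), 1059--1097.

\bibitem{BRR13} H. Berestycki, J.-M. Roquejoffre, L. Rossi, The influence of a line with fast diffusion on Fisher-KPP propagation, J. Math. Biol. 66 (2013), 743--766.

\bibitem{BRR16} H. Berestycki, J.-M. Roquejoffre, L. Rossi, The shape of expansion induced by a line with fast diffusion in Fisher-KPP equations, Comm. Math. Phys. 343 (2016), 207--232.

\bibitem{DGGS} A. Ducrot, T. Giletti, J.-S. Guo, M. Shimojo, Asymptotic spreading speeds for a predator-prey system with two predators and one prey, Nonlinearity 34 (2021), 669--704.

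\bibitem{DGM} A. Ducrot, T. Giletti, H. Matano, Spreading speeds for multidimensional reaction-diffusion systems of the prey-predator type, Calc. Var. Partial Differential Equations 58 (2019), 137.

\bibitem{DJ} A. Ducrot, Z. Jin, Spreading speeds for time heterogeneous prey-predator systems with diffusion, Nonlinear Anal. Real World Appl. 74 (2023), 103923.

\bibitem{ES} L. C. Evans, P. E. Souganidis, A PDE approach to geometric optics for certain semilinear parabolic equations, Indiana Univ. Math. J. 38 (1989), 141--172.

\bibitem{Fr} M. Freidlin, Limit theorems for large deviations and reaction-diffusion equations, Ann. Probab. 13 (1985), 639--675.

\bibitem{GMZ} T. Giletti, L. Monsaingeon, M. Zhou, A KPP road-field system with spatially periodic exchange terms, Nonlinear Anal. 128 (2015), 273--302.

\bibitem{GL} L. Girardin, K.-Y. Lam, Invasion of open space by two competitors: spreading properties of monostable two-species competition-diffusion systems, Proc. Lond. Math. Soc. 119 (2019), 1279--1335.

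\bibitem{GS} J.-S. Guo, M. Shimojo, Stabilization to a positive equilibrium for some reaction-diffusion systems, Nonlinear Anal. Real World Appl. 62 (2021), 103378.

\bibitem{HL} C. Henderson, K.-Y. Lam, A Hamilton-Jacobi approach to road-field reaction-diffusion models, arXiv:2407.15760.

\bibitem{HS} M. Holzer, A. Scheel, Accelerated fronts in a two-stage invasion process, SIAM J. Math. Anal. 46 (2014), 397--427.

\bibitem{Jin} Z. Jin, Spreading speeds for prey-predator systems in a shifting environment: a short proof, arXiv:2606.14059.

\bibitem{LWY} K.-Y. Lam, C.-H. Wu, X. Yu, Invasion fronts in shifting habitats and competition systems: a Hamilton-Jacobi approach and nonlocal effects, arXiv:2607.29001.

\bibitem{LY} K.-Y. Lam, X. Yu, Asymptotic spreading of KPP reactive fronts in heterogeneous shifting environments, arXiv:2101.06698.

\bibitem{MMSL} H. W. McKenzie, E. H. Merrill, R. J. Spiteri, M. A. Lewis, How linear features alter predator movement and the functional response, Interface Focus 2 (2012), 205--216.

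\bibitem{Ro} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\bibitem{XRW} Y. Xu, S. Ruan, Z.-C. Wang, Asymptotic spreading speeds of a road-field reaction-diffusion predator-prey model, arXiv:2609.37652.

\end{thebibliography}
\end{document}
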